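\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Cofiniteness over complete intersections]{Cofiniteness of local cohomology modules over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

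\begin{abstract}
Let $R$ be a Noetherian ring of any characteristic which is locally a complete intersection, and let $I$ be an ideal of $R$. We prove that if $\Hom_R(R/I,H^j_I(R))$ is finitely generated, then every minimal prime of the support of $H^j_I(R)$ has height $j$. When $R$ is regular, or is excellent and normal, we determine exactly when this module of homomorphisms is finitely generated and exactly when $H^j_I(R)$ is $I$-cofinite. In particular:
\begin{enumerate}[(a)]
\item if no minimal prime of $I$ has height $j$, then $\Hom_R(R/I,H^j_I(R))$ is finitely generated only if $H^j_I(R)=0$;
\item if $\V(I)$ is connected, a nonzero $H^j_I(R)$ is $I$-cofinite if and only if $H^i_I(R)=0$ for all $i\ne j$.
\end{enumerate}
This extends a theorem of Huneke--Koh and Lyubeznik from regular rings containing a field to all regular rings, ramified ones included, and to singular complete intersections. An example shows that these statements fail for normal Gorenstein rings.
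\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring and $I$ an ideal. Grothendieck \cite[Exp.~XIII]{Gr} conjectured that $\Hom_R(R/I,H^j_I(R))$ is always finitely generated. Hartshorne \cite{Ha} found a counterexample and introduced a finer notion: a module $H$ supported in $\V(I)$ is \emph{$I$-cofinite} if $\ext^i_R(R/I,H)$ is finitely generated for every $i$. The problem since then has been to decide which local cohomology modules have these properties. Cofiniteness holds if $I$ is principal \cite{Ka}, or if $R$ is local and $\dim R/I\le1$ \cite{DM}, \cite{Yo}. In several further cases of small dimension, Marley and Vassilev \cite{MV} showed that it holds away from finitely many primes. It also holds for a formal reason when $H^j_I(R)$ is the only nonzero local cohomology module, since then $\ext^i_R(R/I,H^j_I(R))\cong\ext^{i+j}_R(R/I,R)$.

The main result in the opposite direction is the following. Suppose that $R$ is regular and contains a field, and that $j$ exceeds the height of every minimal prime of $I$. Then $\Hom_R(R/I,H^j_I(R))$ is finitely generated only if $H^j_I(R)=0$. This is due to Huneke and Koh \cite[Theorem 2.3]{HK} in prime characteristic and to Lyubeznik \cite[Corollary 3.5]{Ly} in characteristic zero. For singular rings, \cite[Theorem 3.6]{HK} and \cite[Theorem 3.9]{MV} give results of this kind in degree $\dim R-1$.

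In the regular case one uses an action of Frobenius, or of differential operators, to show that a nonzero local cohomology module is faithful. A version of this is available for power series rings over a discrete valuation ring \cite{DSZ}. Beyond that setting, the best known consequences of these actions are false. Bass numbers and sets of associated primes can be infinite over hypersurfaces \cite{Ha}, \cite{Kz}, and Ma \cite{Ma} has recently shown that both can be infinite over ramified regular local rings.

We prove that the theorem of Huneke--Koh and Lyubeznik nevertheless extends to all regular rings and to complete intersections.

\begin{thm}\label{main}
Let $R$ be a Noetherian ring which is locally a complete intersection, $I$ an ideal, and $j\ge0$. Suppose that $\Hom_R(R/I,H^j_I(R))$ is finitely generated, and let $P$ be a minimal prime of $\supp H^j_I(R)$. Then $\hgt P=j$. If $R_P$ is analytically irreducible, then $P$ is a minimal prime of $I$.
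\end{thm}

As far as we know, this is new both for ramified regular rings and for hypersurfaces over $\mathbb C$. For normal rings it leads to an exact criterion in each degree.

\begin{thm}\label{criterion}
Let $R$ be a Noetherian ring whose local rings are analytically normal complete intersections; for instance, $R$ may be any regular ring. Let $I$ be an ideal and $j\ge 0$. Write $\sqrt I=J\cap K$, where $J$ is the intersection of the minimal primes of $I$ of height $j$ and $K$ is the intersection of the other minimal primes.
\begin{enumerate}[(a)]
\item $\Hom_R(R/I,H^j_I(R))$ is finitely generated if and only if $H^j_K(R)=0$ and $\hgt(J+K)\ge j+2$.
\item $H^j_I(R)$ is $I$-cofinite if and only if $H^j_K(R)=0$, $J+K=R$, and $H^i_J(R)=0$ for all $i\neq j$.
\end{enumerate}
\end{thm}

Thus, when $\V(I)$ is connected, a nonzero $H^j_I(R)$ can be cofinite only for the formal reason given above. Both theorems rest on a bound for annihilators.

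\begin{thm}\label{artinian}
Let $R$ be a complete local complete intersection and $I$ an ideal. Suppose that $H^j_I(R)$ is Artinian, and let $Q$ be a minimal prime of its annihilator. Then $\hgt Q\le 1$. If $R$ contains a field, then $\hgt Q=0$.
\end{thm}

Height one does occur, over $\mathbb Z_2[[x_0,\dots,x_5]]$, by an example of Datta, Switala and Zhang \cite{DSZ}. For the last nonzero local cohomology module of a domain of prime characteristic, faithfulness was proved by Hochster and Jeffries \cite{HJ}. The point of Theorem \ref{artinian} is that it applies in each degree separately, with no hypothesis on the neighboring degrees.

Differential operators on $R$ itself do not suffice for the proof: on the cubic cone they all preserve the maximal ideal \cite{BGG}. Instead we write $R=S/(f_1,\dots,f_c)$ with $S$ a power series ring, and view $H^j_I(R)$ as Koszul cohomology of the complex $\RG_I(S)$. This complex is invariant under infinitesimal translations. In section 2 we show that a Koszul cohomology module of any such complex can have nonzero finite length only if $c$ is at least the number of variables. The equations are removed one at a time, by local cohomology, Matlis duality and localization. In section 3 we deduce the three theorems. We also construct a normal Gorenstein ring and an ideal $I$ of pure height one for which $H^2_I(R)$ has nonzero finite length.

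Throughout, rings are commutative and Noetherian. An empty intersection of ideals is the unit ideal, whose height is $\infty$. Over a complete local ring, $(-)^\vee$ denotes the Matlis dual. Complexes are bounded and indexed cohomologically, and $\RG_I(X)$ is the tensor product of $X$ with the \v Cech complex on generators of $I$. Standard facts may be found in \cite{Mat} and \cite{BS}.

\section{Preliminary Results}

We first record part of \cite[Lemma 3.5]{MV}, which goes back to Huneke and Koh.

\begin{lem}\label{hom}
Let $(R,\m)$ be a complete local ring, $I$ a proper ideal, and $H$ a module with $\supp H=\{\m\}$. If $\Hom_R(R/I,H)$ is finitely generated, then $H$ is Artinian and $I+\ann_RH$ is $\m$-primary.
\end{lem}

Our induction will change the ring, so we specify the rings that occur. For the rest of this section, fix an algebraically closed field $k$. Let $W$ be either $k$ or, if $k$ has characteristic $p>0$, its ring of Witt vectors. Put $S_0=W[[x_1,\dots,x_n]]$.

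\begin{df}
A ring is \emph{admissible} if it is obtained from $S_0$ by finitely many operations $S\mapsto\widehat{S_Q}$, where $Q$ is a prime of $S$. For an admissible ring $S$, put $\overline S=S$ if $S$ contains a field, and $\overline S=S/pS$ otherwise.
\end{df}

Admissible rings are complete regular local rings. If $S$ has residue characteristic $p>0$, then $\overline S$ is obtained from $k[[x_1,\dots,x_n]]$ by the same operations. Hence $\overline S$ is always regular. The derivations $\partial_i=\partial/\partial x_i$ extend uniquely through each localization and completion, and the extensions commute with one another.

\begin{lem}\label{coordinates}
Let $S$ be admissible and $r=\dim\overline S$. Then one can write $S=B[[y_1,\dots,y_r]]$, where $B$ is a field or a complete discrete valuation ring with uniformizer $p$, in such a way that each $\partial/\partial y_a$ is an $S$-linear combination of $\partial_1,\dots,\partial_n$.
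\end{lem}

{\it Proof:} {\it Case 1:} $S$ has residue characteristic $p>0$.

Since $\overline S$ is regular, Cohen's theorem gives a presentation $S=B[[y_1,\dots,y_r]]$. It suffices to show that every derivation $\delta$ of $S$ equals $\sum\delta(x_i)\partial_i$.

The equality $A=A^p[x_1,\dots,x_n]$ holds for $A=k[[x_1,\dots,x_n]]$ and passes to localizations. It also passes to completions, because $F_*\widehat A=\widehat A\otimes_AF_*A$ when the Frobenius map $F$ is finite. So it holds for $\overline S$.

The derivation $\delta'=\delta-\sum\delta(x_i)\partial_i$ kills every $x_i$, and therefore induces zero on $\overline S$. If $S=\overline S$ we are done. Otherwise $\delta'=p\delta''$, where $\delta''$ is again a derivation killing every $x_i$. Repeating this gives $\delta'(S)\subseteq\bigcap_e p^eS=0$.

{\it Case 2:} $S$ has residue characteristic zero.

We use induction on the number of operations, the case $S=S_0$ being clear. Let $S=\widehat{T_Q}$, where $T=B[[z_1,\dots,z_s]]$ is a presentation as in the lemma. Let $\kappa$ be the fraction field of $T/Q$. It has characteristic zero, and $\hgt Q=r$. By \cite[Theorem 29.4]{Mat}, there are $w_1,\dots,w_{s-r}$ in the maximal ideal of $T$ such that $T/Q$ is module-finite over $B[[w_1,\dots,w_{s-r}]]$.

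Consider the $s$-dimensional space of derivations $T\to\kappa$ of the form $\sum b_l\,\partial/\partial z_l$ with $b_l\in\kappa$. Suppose one of them kills $Q$ and all the $w_i$. By the chain rule it kills $B[[w_1,\dots,w_{s-r}]]$. It is then zero, since $\kappa$ is finite and separable over the fraction field of that ring. So the derivations in this space which kill $Q$ form a subspace of dimension at most $s-r$.

Let $y_1,\dots,y_r$ be a regular system of parameters of $T_Q$. We have just shown that the matrix $(\partial y_a/\partial z_l)$ has rank $r$ over $\kappa$. As the $\partial/\partial z_l$ are combinations of the $\partial_i$, the matrix $(\partial_iy_a)$ also has rank $r$. After renumbering, $\det(\partial_iy_a)_{1\le i,a\le r}$ is a unit of $S$.

Now $S$ is complete and contains $\mathbb Q$, and $\partial_1,\dots,\partial_r$ commute. Under these conditions, the theorem of Nagata, Zariski and Lipman \cite[Theorem 30.1]{Mat} says that $S=B'[[y_1,\dots,y_r]]$, where $B'$ is the common kernel of $\partial_1,\dots,\partial_r$. Here $B'\cong S/(y_1,\dots,y_r)$ is a field. For $i\le r$ we have $\partial_i=\sum_a\partial_i(y_a)\,\partial/\partial y_a$, and inverting the matrix finishes the proof.
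\qed

\medskip

For an admissible ring $S$ and $N\ge1$, put
$$S_{(N)}=S[h_1,\dots,h_n]/(h_1,\dots,h_n)^N.$$
The substitution $x_i\mapsto x_i+h_i$, $h_i\mapsto h_i$ defines an automorphism $\sigma$ of $(S_0)_{(N)}$. It extends to $S_{(N)}$ for every admissible $S$, compatibly in $N$. Indeed, $\sigma$ is the identity modulo the nilpotent ideal $(h)$, so it extends to the localization at a prime $Q$. It carries $Q^{e+N}$ into $Q^eS_{(N)}$, so it extends to the completion. For $s\in S$ we have
$$\sigma(s)\equiv s+\sum_i\partial_i(s)h_i \pmod{(h)^2}.$$

\begin{df}
A complex $X$ of $S$-modules is \emph{invariant} if, for every $N$, the complex $X_{(N)}=X\otimes_SS_{(N)}$ is isomorphic in the derived category of $S_{(N)}$ to its restriction of scalars along $\sigma$.
\end{df}

This is a weak form of an action of differential operators, and it involves no finiteness condition. The next lemma adapts familiar properties of $D$-modules; see \cite{Ly} for local cohomology and localization, \cite{Sw} for Matlis duals, and \cite{DSZ} for annihilators.

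\begin{lem}\label{invariant}
Let $(S,\m)$ be admissible. Then $S$ is invariant, and for every invariant complex $X$ the following hold:
\begin{enumerate}[(a)]
\item $\RG_I(X)$ is invariant for every ideal $I$;
\item $X^\vee$ is invariant;
\item $X\otimes_S\widehat{S_Q}$ is invariant over $\widehat{S_Q}$ for every prime $Q$;
\item if $H^j(X)\ne0$, then $\ann_SH^j(X)$ has zero image in $\overline S$.
\end{enumerate}
\end{lem}

{\it Proof:} For $X=S$, the required isomorphism is $\sigma$ itself.

For (a), we have $\RG_I(X)_{(N)}=\RG_{IS_{(N)}}(X_{(N)})$, and the ideals $IS_{(N)}$ and $\sigma(IS_{(N)})$ have the same radical.

For (b), the injective hull $E\cong\RG_\m(S)[\dim S]$ of the residue field is invariant by (a). As $S_{(N)}$ is finite free over $S$,
$$(X^\vee)_{(N)}\cong\RHom_{S_{(N)}}(X_{(N)},E_{(N)}),$$
and $\RHom$ commutes with restriction along an automorphism.

Part (c) holds because $S_{(N)}\to(\widehat{S_Q})_{(N)}$ is flat and commutes with $\sigma$.

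For (d), let $\mathfrak a=\ann_SH^j(X)\subseteq\m$. The annihilator of $H^j(X_{(N)})$ is $\mathfrak aS_{(N)}$, so this ideal is preserved by $\sigma$ for every $N$. Put $\kappa=S/\m$. Applying $\sigma$, reducing coefficients modulo $\m$, and passing to the limit over $N$ gives a local homomorphism $S\to\kappa[[h_1,\dots,h_n]]$ which kills $\mathfrak a$. It factors through a map
$$\tau\colon\overline S\longrightarrow\kappa[[h_1,\dots,h_n]]$$
inducing the identity on residue fields. Take $y_1,\dots,y_r$ as in Lemma \ref{coordinates}. By that lemma, the linear terms $\sum_i\partial_i(y_a)h_i$ of the series $\tau(y_a)$ are linearly independent over $\kappa$. Hence $\tau$ is injective on associated graded rings, and so is injective.
\qed

\medskip

For a sequence $\mathbf f=f_1,\dots,f_c$ and a complex $X$, let $H^j(\mathbf f;X)$ denote the $j$th cohomology of $\Hom_S(K_\bullet(\mathbf f),X)$, where $K_\bullet(\mathbf f)$ is the Koszul complex. This module is annihilated by $\mathbf f$. Self-duality of the Koszul complex gives
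\begin{equation}\label{dual}
H^j(\mathbf f;X)^\vee\cong H^{c-j}(\mathbf f;X^\vee).
\end{equation}
The following theorem is the main step in the paper.

\begin{thm}\label{koszul}
Let $(S,\m)$ be admissible, $X$ an invariant complex, and $f_1,\dots,f_c\in\m$. If $H^j(f_1,\dots,f_c;X)$ has nonzero finite length for some $j$, then $\dim\overline S\le c$.
\end{thm}

{\it Proof:} We use induction on $c$, for all $S$, $X$ and $j$ at once. If $c=0$, then $\ann_SH^j(X)$ is $\m$-primary, and Lemma \ref{invariant}(d) gives $\dim\overline S=0$.

Let $c>0$. Put $\mathbf g=f_1,\dots,f_{c-1}$ and $t=f_c$. There is an exact sequence
\begin{equation}\label{ses}
0\to \frac{H^{j-1}(\mathbf g;X)}{tH^{j-1}(\mathbf g;X)}\to H^j(\mathbf f;X)\to (0:_{H^j(\mathbf g;X)}t)\to0.
\end{equation}

We first arrange that the right-hand term is nonzero. If it is zero, then the left-hand term is not. By \eqref{dual}, the Matlis dual of the left-hand term is $(0:_{H^{c-j}(\mathbf g;X^\vee)}t)$, and $H^{c-j}(\mathbf f;X^\vee)$ has nonzero finite length. In this case we replace $(X,j)$ by $(X^\vee,c-j)$, using Lemma \ref{invariant}(b).

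Now let $Y=\RG_{(t)}(X)$, which is invariant, and put $M=H^j(\mathbf g;Y)$. Every element of $M$ is killed by a power of $t$. The exact sequence
$$M\to H^j(\mathbf g;X)\to H^j(\mathbf g;X)_t$$
shows that $M\neq0$. Since the Koszul complex on $t$ becomes exact when $t$ is inverted, $H^j(\mathbf f;Y)\cong H^j(\mathbf f;X)$. So \eqref{ses}, applied to $Y$, shows that $(0:_Mt)$ has finite length. It follows that $(0:_Mt^e)$ has finite length for every $e$, and therefore $\supp M=\{\m\}$.

By Lemma \ref{hom}, $M$ is Artinian and $(t)+\ann_SM$ is $\m$-primary. Thus $M^\vee$ is a nonzero finitely generated module of dimension at most one. Let $Q$ be a minimal prime of its support, and put $S'=\widehat{S_Q}$. Then $Q$ contains $\mathbf g$, and
$$H^{c-1-j}(\mathbf g;\,Y^\vee\otimes_SS')\cong M^\vee\otimes_SS'$$
has nonzero finite length over $S'$. The complex $Y^\vee\otimes_SS'$ is invariant by Lemma \ref{invariant}, so $\dim\overline{S'}\le c-1$ by induction.

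Finally, $\dim S'\ge\dim S-1$, and $S'$ contains a field if $S$ does. Hence $\dim\overline S\le\dim\overline{S'}+1\le c$.
\qed

\section{Cofiniteness and Vanishing}

We now apply Theorem \ref{koszul} to local cohomology, beginning with annihilators.

\medskip

{\it Proof of Theorem \ref{artinian}:} Put $H=H^j_I(R)$. Write
$$R=B[[x_1,\dots,x_n]]/(\mathbf f),$$
where $B$ is a field if $R$ contains one, and is a complete discrete valuation ring with uniformizer $p$ otherwise. By \cite[Theorem 21.2]{Mat}, we may take $\mathbf f=f_1,\dots,f_c$ to be a regular sequence.

Let $k$ be the algebraic closure of the residue field. Choose a flat local map $B\to W$, where $W=k$ in the first case and $W$ is the ring of Witt vectors of $k$ in the second \cite[Theorem 29.2]{Mat}. Put $S=W[[x_1,\dots,x_n]]$ and $R'=S/(\mathbf f)$. Then $R\to R'$ is flat and local, and its closed fiber is a field. If $E$ is the injective hull of the residue field of $R$, then $E\otimes_RR'$ is that of $R'$. Since $H^\vee$ is finitely generated,
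$$H^j_{IR'}(R')\cong H\otimes_RR'\cong\Hom_{R'}(H^\vee\otimes_RR',\,E\otimes_RR').$$
This module is Artinian, with annihilator $(\ann_RH)R'$. A minimal prime of $QR'$ is minimal over this annihilator and has the same height as $Q$. So we may assume that $R=S/(\mathbf f)$.

Let $I_0$ and $Q_0$ be the preimages of $I$ and $Q$ in $S$. The complex $X=\RG_{I_0}(S)$ is invariant, and $H\cong H^{j+c}(\mathbf f;X)$ because $\mathbf f$ is a regular sequence. Put $S'=\widehat{S_{Q_0}}$. By \eqref{dual},
$$H^{-j}(\mathbf f;\,X^\vee\otimes_SS')\cong H^\vee\otimes_SS',$$
and this has nonzero finite length. Theorem \ref{koszul} gives $\dim\overline{S'}\le c$. As $\dim S'=c+\hgt Q$, we get $\hgt Q\le1$. If $R$ contains a field, then $\overline{S'}=S'$ and $\hgt Q=0$.
\qed

\medskip

When $\Hom_R(R/I,H^j_I(R))$ is finitely generated, height one can be excluded in mixed characteristic too.

\begin{prop}\label{local}
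Let $(R,\m)$ be a complete local complete intersection of dimension $d$, and let $H=H^j_I(R)$. Suppose that $\supp H=\{\m\}$ and that $\Hom_R(R/I,H)$ is finitely generated. Then $j=d$. Moreover, if $Q$ is a minimal prime of $\ann_RH$, then $\hgt Q=0$ and $I+Q$ is $\m$-primary.
\end{prop}

{\it Proof:} By Lemma \ref{hom}, $H$ is Artinian and $I+Q$ is $\m$-primary. By Theorem \ref{artinian}, $\hgt Q\le1$. Put $X=\RG_I(R)^\vee$. Then $H^{-j}(X_Q)=(H^\vee)_Q$ has nonzero finite length over $R_Q$.

Let $\mathfrak q$ be a $Q$-primary ideal. Since $I+\mathfrak q$ is $\m$-primary and $R$ is Gorenstein, adjunction and local duality give
$$\RHom_R(R/\mathfrak q,X)\cong\RG_I(R/\mathfrak q)^\vee\cong\RG_\m(R/\mathfrak q)^\vee\cong\RHom_R(R/\mathfrak q,R)[d].$$
Localizing at $Q$, we obtain
\begin{equation}\label{compare}
\RHom_{R_Q}(R_Q/\mathfrak qR_Q,\,X_Q)\cong\RHom_{R_Q}(R_Q/\mathfrak qR_Q,\,R_Q)[d].
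\end{equation}

Suppose that $\hgt Q=1$. Choose a nonzerodivisor $a\in QR_Q$, and let $\mathfrak q$ be the contraction of $aR_Q$. The right side of \eqref{compare} has exactly one nonzero cohomology module. The cohomology of the left side is $H^*(a;X_Q)$. Multiplication by $a$ on $H^{-j}(X_Q)$ has nonzero kernel and nonzero cokernel, since that module has nonzero finite length. So $H^{-j}(a;X_Q)$ and $H^{-j+1}(a;X_Q)$ are both nonzero, a contradiction.

Thus $\hgt Q=0$. Taking $\mathfrak q$ to be the kernel of $R\to R_Q$ in \eqref{compare} gives $X_Q\cong R_Q[d]$. Hence $j=d$.
\qed

\medskip

{\it Proof of Theorem \ref{main}:} By flat base change, Proposition \ref{local} applies to $\widehat{R_P}$ and $I\widehat{R_P}$. It gives $\hgt P=j$. If $\widehat{R_P}$ is a domain, the prime $Q$ of the proposition is zero. Then $I\widehat{R_P}$ is primary to the maximal ideal, so $P$ is minimal over $I$.
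\qed

\medskip

The next consequence needs no normality hypothesis.

\begin{cor}\label{fg}
If $R$ is locally a complete intersection and $j>0$, then $H^j_I(R)$ is finitely generated only if it is zero. In particular, if $U$ is an open subscheme of a projective complete intersection over a field and $i>0$, then $\bigoplus_{e\in\mathbb Z}H^i(U,\OO(e))$ is either zero or infinite-dimensional.
\end{cor}

{\it Proof:} Suppose that $H^j_I(R)$ is nonzero and finitely generated. After localizing and completing at a minimal prime of its support, it has finite length. Proposition \ref{local} then applies with $Q=\m$, and gives $j=d=0$. The direct sum in the second statement is $H^{i+1}_I(R)$, where $R$ is the homogeneous coordinate ring and $I$ is a proper homogeneous ideal defining the complement of $U$.
\qed

\medskip

For Theorem \ref{criterion} we need two published results.
\begin{enumerate}[(i)]
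\item \cite[Proposition 3.6]{MV}: Let $R$ be an analytically normal Cohen--Macaulay local domain of dimension $d$. If $\dim R/I\ge2$ and $I$ has a minimal prime of dimension one, then $\Hom_R(R/I,H^{d-1}_I(R))$ is not finitely generated.
\item \cite[Lemma 4.2]{HK}, \cite[Proposition 1]{DM}: If $H$ is $I$-cofinite and $N$ is a finitely generated module supported in $\V(I)$, then $\ext^i_R(N,H)$ is finitely generated for all $i$.
\end{enumerate}

\medskip

{\it Proof of Theorem \ref{criterion}(a):} Since $R$ is Cohen--Macaulay, the Mayer--Vietoris sequence gives
\begin{equation}\label{mv}
H^j_I(R)\cong H^j_J(R)\oplus H^j_K(R)\qquad\text{if }\hgt(J+K)\ge j+2.
\end{equation}

Suppose that $\Hom_R(R/I,H^j_I(R))$ is finitely generated. No minimal prime of $J$ contains $K$, so $\hgt(J+K)\ge j+1$. Suppose that a prime $P\supseteq J+K$ has height $j+1$. It contains a minimal prime of $I$ of height $j$. It also contains a minimal prime of $I$ of some other height. The latter is not $P$, so its height is less than $j$. This contradicts (i) for the ring $R_P$. Hence $\hgt(J+K)\ge j+2$.

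By \eqref{mv}, $\Hom_R(R/K,H^j_K(R))$ embeds in $\Hom_R(R/I,H^j_I(R))$, so it is finitely generated. As $K$ has no minimal prime of height $j$, Theorem \ref{main} gives $H^j_K(R)=0$.

Conversely, suppose the two conditions hold. Then $H^j_I(R)$ is isomorphic to $H=H^j_J(R)$ by \eqref{mv}. We have $H^i_J(R)=0$ for $i<j$. So for a prime $P\supseteq J$ of height greater than $j$,
$$H^0_{PR_P}(H_P)\cong H^j_{PR_P}(R_P)=0.$$
Every associated prime of $H$ is therefore a minimal prime of $J$. Choose $e$ such that $J^eR_P\subseteq IR_P$ for each minimal prime $P$ of $J$. If $u\in H$ is killed by $I$, then $J^eu$ vanishes at every associated prime of $H$, and so is zero. Thus
$$\Hom_R(R/I,H)\subseteq\Hom_R(R/J^e,H)\cong\ext^j_R(R/J^e,R),$$
which is finitely generated.
\qed

\medskip

{\it Proof of Theorem \ref{criterion}(b):} Again put $H=H^j_J(R)$. Suppose the three conditions hold. Then $H^j_I(R)\cong H$, and $R/I\cong R/I_1\times R/I_2$ with $\sqrt{I_1}=J$ and $\sqrt{I_2}=K$. For all $i$ we have $\ext^i_R(R/I_2,H)=0$ and $\ext^i_R(R/I_1,H)\cong\ext^{i+j}_R(R/I_1,R)$. So $H$ is $I$-cofinite.

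Conversely, suppose that $H^j_I(R)$ is $I$-cofinite. By (a) and \eqref{mv}, $H^j_K(R)=0$ and $H^j_I(R)\cong H$. Assume that $H^i_J(R)\ne0$ for some $i>j$, and take the least such $i$. Applying $\RHom_R(R/J,-)$ to the triangle $H[-j]\to\RG_J(R)\to\tau^{\ge i}\RG_J(R)$ gives an exact sequence
$$\ext^i_R(R/J,R)\to\Hom_R(R/J,H^i_J(R))\to\ext^{i-j+1}_R(R/J,H).$$
By (ii), the middle term is finitely generated. Since $J$ has no minimal prime of height $i$, this contradicts Theorem \ref{main}. Hence $\RG_J(R)\cong H[-j]$.

It remains to show that $J+K=R$. If not, let $P$ be minimal over $J+K$. By (ii), the complex
$$\RHom_R(R/K,H)[-j]\cong\RHom_R(R/K,\RG_{J+K}(R))$$
has finitely generated cohomology. As $R_P$ is Gorenstein, its localization at $P$ is a shift of $\Hom_{R_P}(R_P/KR_P,E)$, where $E$ is the injective hull of the residue field of $R_P$. This module is finitely generated only if $R_P/KR_P$ has finite length. So $P$ is a minimal prime of $K$ which contains $J$. That is impossible, because there are no containments between distinct minimal primes of $I$.
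\qed

\medskip

Applying Theorem \ref{criterion}(b) to the localizations of $R$ identifies the non-cofinite locus, whose size was bounded in low dimensions in \cite{MV}.

\begin{cor}
In the situation of Theorem \ref{criterion}, the set of primes $P$ for which $H^j_I(R)_P$ is not $I_P$-cofinite is
$$\V(J+K)\ \cup\ \supp H^j_K(R)\ \cup\ \bigcup_{i>j}\supp H^i_J(R).$$
\end{cor}

We close with two examples. The first separates the two parts of Theorem \ref{criterion} in a degree above the height of $I$.

\begin{ex}
Let $R$ be any regular local ring with regular system of parameters $x,y,z,u,v$, and let $I=(x,y)\cap(z,u,v)$. The nonzero modules $H^j_I(R)$ are those with $j=2,3,4$. By Theorem \ref{criterion}, $\Hom_R(R/I,H^j_I(R))$ is finitely generated for $j=2,3$ but not for $j=4$, and none of the three modules is $I$-cofinite.
\end{ex}

The second shows that `complete intersection' cannot be weakened to `Gorenstein' in Theorems \ref{main}, \ref{criterion} and \ref{artinian}, or in Corollary \ref{fg}.

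\begin{ex}
There is a five-dimensional normal graded Gorenstein domain $R$ over $\mathbb C$, and an ideal $I$ of pure height one, such that $H^2_I(R)$ has nonzero finite length.

Let $F=0$ be a smooth plane cubic and $G=0$ a quartic meeting it transversally. Let $T$ be the blow-up of $\PP^2$ at the twelve intersection points. The forms $xF,yF,zF,G$ define a morphism $\pi\colon T\to\PP^3$. It is birational onto its image, and it contracts the strict transform $C$ of the cubic to $(0:0:0:1)$.

Let $U\subset T$ be the preimage of the affine space on which the last coordinate is nonzero. It contains $C$ and is the complement of a divisor. The fibers of $\pi$ have dimension at most one, and all but finitely many are finite. So for every coherent sheaf $\mathcal F$ on $T$, the space $H^1(U,\mathcal F)$ is finite-dimensional and $H^2(U,\mathcal F)=0$. In particular, $H^1(U,\OO_U)$ surjects onto $H^1(C,\OO_C)\ne0$.

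Choose an ample line bundle $A$ on $T$ such that $A\otimes\omega_T^{-1}$ is very ample. Put $Z=T\times\PP^2$ and $L=A\boxtimes\OO(1)$. Since $T$ is rational, Kodaira vanishing and the K\"unneth formula give $H^i(Z,L^e)=0$ for $0<i<4$ and all $e\in\mathbb Z$. By Serre duality, the same holds for $\omega_Z\otimes L^e$.

Let $\rho\colon Z'\to Z$ be the double cover branched along a smooth member of $|(L\otimes\omega_Z^{-1})^2|$. Then $Z'$ is smooth and connected, and
$$\omega_{Z'}\cong\rho^*L,\qquad \rho_*\rho^*L^e\cong L^e\oplus(\omega_Z\otimes L^{e-1}).$$
Hence $R=\bigoplus_{e\ge0}H^0(Z',\rho^*L^e)$ is a normal Cohen--Macaulay domain of dimension five. Its canonical module is $R(1)$, so it is Gorenstein.

Let $I$ be the ideal of the cone over the complement of $U'=\rho^{-1}(U\times\PP^2)$. It has pure height one, and $H^2_I(R)\cong\bigoplus_{e\in\mathbb Z}H^1(U',\rho^*L^e)$. By the K\"unneth formula, this is the direct sum of
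$$\bigoplus_{e\ge0}H^1(U,A^e)\otimes H^0(\PP^2,\OO(e))$$
and
$$\bigoplus_{e\ge3}H^1(U,\omega_T\otimes A^e)\otimes H^0(\PP^2,\OO(e-3)).$$
Each term is finite-dimensional, and the terms vanish for large $e$ by Serre vanishing for $\pi$. The term with $e=0$ is nonzero. Thus $H^2_I(R)$ has nonzero finite length. In particular it is $I$-cofinite, although its support is a prime of height five.
\end{ex}

We do not know whether the Artinian hypothesis in Theorem \ref{artinian} can be removed.

\begin{thebibliography}{BGG}

\bibitem[BGG]{BGG}
Bernstein,~I.~N., Gelfand,~I.~M. and Gelfand,~S.~I., {\em Differential operators on a cubic cone}, Russian Math. Surveys {\bf 27}, 169-174 (1972).

\bibitem[BS]{BS}
Brodmann,~M. and Sharp,~R., {\em Local Cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, 1998.

\bibitem[DSZ]{DSZ}
Datta,~R., Switala,~N. and Zhang,~W., {\em Annihilators of $D$-modules in mixed characteristic}, Math. Res. Lett. {\bf 30} (2023).

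\bibitem[DM]{DM}
Delfino,~D. and Marley,~T., {\em Cofinite modules and local cohomology}, J. Pure Appl. Algebra {\bf 121}, 45-52 (1997).

\bibitem[Gr]{Gr}
Grothendieck,~A., {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Ha]{Ha}
Hartshorne,~R., {\em Affine duality and cofiniteness}, Invent. Math. {\bf 9}, 145-164 (1970).

\bibitem[HJ]{HJ}
Hochster,~M. and Jeffries,~J., {\em Faithfulness of top local cohomology modules in domains}, Math. Res. Lett. {\bf 27} (2020).

\bibitem[HK]{HK}
Huneke,~C. and Koh,~J., {\em Cofiniteness and vanishing of local cohomology modules}, Math. Proc. Camb. Phil. Soc. {\bf 110}, 421-429 (1991).

\bibitem[Kz]{Kz}
Katzman,~M., {\em An example of an infinite set of associated primes of a local cohomology module}, J. Algebra {\bf 252}, 161-166 (2002).

\bibitem[Ka]{Ka}
Kawasaki,~K.-I., {\em Cofiniteness of local cohomology modules for principal ideals}, Bull. London Math. Soc. {\bf 30}, 241-246 (1998).

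\bibitem[Ly]{Ly}
Lyubeznik,~G., {\em Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. {\bf 113}, 41-55 (1993).

\bibitem[Ma]{Ma}
Ma,~L., {\em Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964 (2026).

\bibitem[MV]{MV}
Marley,~T. and Vassilev,~J.~C., {\em Cofiniteness and associated primes of local cohomology modules}, J. Algebra {\bf 256}, 180-193 (2002).

\bibitem[Mat]{Mat}
Matsumura,~H., {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[Sw]{Sw}
Switala,~N., {\em On the de Rham homology and cohomology of a complete local ring in equicharacteristic zero}, Compos. Math. {\bf 153}, 2075-2146 (2017).

\bibitem[Yo]{Yo}
Yoshida,~K.-I., {\em Cofiniteness of local cohomology modules for ideals of dimension one}, Nagoya Math. J. {\bf 147}, 179-191 (1997).

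\end{thebibliography}
\end{document}
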